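\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
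\DeclareMathOperator{\ord}{ord}

\title{Bicovariant differential calculi over free orthogonal Hopf algebras:\\ all parameters and all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all bicovariant first order differential calculi over the free orthogonal Hopf algebra $\cB(E)$, for every $E\in GL_N(\CC)$ with $N\geqslant 2$. The calculi may be infinite dimensional, and the parameter $q$ attached to $E$ may be a root of unity of any order. Apart from the universal one, they are indexed by a monic polynomial together with a finitely supported integer valued function subject to explicit inequalities. From these data we read off the morphisms, the dimensions and the inner calculi, as well as the decomposition of a finite dimensional calculus into indecomposable ones.
\end{abstract}

\section*{Introduction}

In Woronowicz's approach to differential geometry on quantum groups~\cite{Wo}, the role of the cotangent bundle is played by a \emph{bicovariant differential calculus}. A Hopf algebra usually has many of these, and one would like to list them.

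We solve this problem for the \emph{free orthogonal Hopf algebras} of Dubois-Violette and Launer~\cite{DL}. For $E\in GL_N(\CC)$ with $N\geqslant2$, the algebra $\cB(E)$ is presented by the entries of an $N\times N$ matrix $\mathbf a$ and the relations
\[
E^{-1}\mathbf a^tE\mathbf a=I_N=\mathbf aE^{-1}\mathbf a^tE,
\]
and it carries the matrix coproduct. One attaches to it a solution $q$ of
\begin{equation}\label{eq:q}
q^2+\tr(E^{-1}E^t)\,q+1=0 .
\end{equation}

Thibault de Chanvalon~\cite{TdC} showed that bicovariant calculi can be transported along monoidal equivalences. By a theorem of Bichon~\cite{Bi}, this reduces the problem to $\cO_q(SL_2)$. The calculi over $\cB(E)$ are then classified in~\cite{TdC} under two assumptions: the calculus is finite dimensional, and $q$ is not a root of unity. Every such calculus is inner and is a direct sum of simple ones. Earlier classifications for standard quantum groups~\cite{BS,HS,Ma2} also concern generic parameters. For the remaining parameters we know only of particular cases: the three dimensional calculus over the Jordanian deformation of $SL_2$~\cite{JC}, and calculi over finite dimensional quotients of $\cO_q(SL_2)$~\cite{GM,Ma3}.

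Here we remove both assumptions (Theorem~\ref{th:main}). Suppose for instance that $q^2$ has finite order $\ell\geqslant1$. Then the finite dimensional calculi correspond bijectively to the finitely supported families of non-negative integers $m(z,n)$, where $z^{2\ell}=1$ and $n\in\NN$, such that
\[
m(q,0)\geqslant 1\qquad\text{and}\qquad m(z,n)-m(z^{\pm1},n+1)\in\{0,1\}.
\]
Only finitely many of them are simple, whereas infinitely many are indecomposable and not inner. For any $q$, a single polynomial in the quantum trace is the only further invariant needed for infinite dimensional calculi.

The argument of~\cite{TdC} rests on the semisimplicity of finite dimensional Yetter-Drinfeld modules, which fails at roots of unity. We work instead with two-sided ideals in a localization $U$ of Majid's braided version of $\cO_q(SL_2)$. The idea of passing from calculi to ideals comes from Majid~\cite{Ma2,Ma3} and Baumann and Schmitt~\cite{BS}. When $q$ is not a root of unity all ideals of $U\cong U_q(\sltwo)$ occur, and these are well understood~\cite{Ba,LZ}. The main work concerns roots of unity. There the relevant ideals are those preserved by the derivations of De Concini and Kac~\cite{DK}, that is, the Poisson ideals of a Poisson order~\cite{BG}. We compute them in an explicit matrix model of the completions of $U$. This model is a rank one form of the noncommutative Springer resolution, which Vu~\cite{Vu} has related to the principal block of quantum Harish-Chandra bimodules at roots of unity of odd order. Our construction is direct, covers all blocks and all orders, and does not use the results of~\cite{Vu}.

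Section~1 translates the problem into one about ideals of $U$. Section~2 determines these ideals. Section~3 contains the classification over $\cO_q(SL_2)$ and over $\cB(E)$, followed by some consequences, including the case of quantum permutation algebras.

\subsection*{Notations and Conventions}

The ground field is $\CC$, and $0\in\NN$. We count $\pm1$ among the roots of unity. If $q$ is a root of unity, $\ell$ always denotes the order of $q^2$. We put $[k]_r=r^{k-1}+r^{k-3}+\dots+r^{1-k}$, and $\ord_\tau f$ is the order of vanishing of a polynomial $f$ at $\tau$.

Comodules and Yetter-Drinfeld modules are right ones. We write $\Delta(w)=\sum w_{(1)}\otimes w_{(2)}$ for coproducts, $w\mapsto\sum w_{[0]}\otimes w_{[1]}$ for coactions, and $H^+=\ker\varepsilon$. Ideals are two-sided unless otherwise stated.

\section{Bicovariant differential calculi and ideals}

We handle bicovariant first order differential calculi through their left invariant forms, as in~\cite[Section~1]{TdC}. Thus a \emph{calculus} over a Hopf algebra $H$ is a Yetter-Drinfeld module $V$ with a linear surjection $\omega:H\to V$ which satisfies $\omega(ww')=\omega(w).w'+\varepsilon(w)\omega(w')$ and is colinear for the coaction
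\[
\Ad(w)=\sum w_{(2)}\otimes S(w_{(1)})w_{(3)} .
\]
Its \emph{dimension} is $\dim V$, and it is \emph{simple} if $V$ is. It is \emph{inner} if $\omega(w)=\theta.w-\varepsilon(w)\theta$ for some coinvariant $\theta\in V$. Morphisms are Yetter-Drinfeld maps compatible with $\omega$. The \emph{direct sum} of $(V_1,\omega_1)$ and $(V_2,\omega_2)$ is defined when $(\omega_1,\omega_2):H\to V_1\oplus V_2$ is onto.

Right multiplication and $\Ad$ make $H$ a Yetter-Drinfeld module. Each Yetter-Drinfeld submodule $I\subset H^+$ gives a calculus $H^+/I$, with $\omega(w)=w-\varepsilon(w)+I$. By~\cite[Theorems~1.5 and~1.8]{Wo}, every calculus is isomorphic to exactly one of these. A morphism $H^+/I\to H^+/I'$ exists if and only if $I\subset I'$, and it is then unique. The calculus with $I=0$ is called \emph{universal}.

\begin{lemma}\label{lem:inner}
The calculus $H^+/I$ is inner if and only if $I=I'\cap H^+$ for some Yetter-Drinfeld submodule $I'$ of $H$ not contained in $H^+$.
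\end{lemma}

\begin{proof}
This is the splitting criterion of~\cite[Lemma~1.14]{TdC}. An element $\theta\in H^+/I$ makes the calculus inner exactly when $1-\theta\in H/I$ is coinvariant and $(1-\theta).w=\varepsilon(w)(1-\theta)$ for all $w$. This says that $1-\theta$ spans a Yetter-Drinfeld complement $I'/I$ of $H^+/I$ in $H/I$.
\end{proof}

\begin{theorem}[{\cite{Bi} and \cite[Remark~2.5, Theorem~2.6]{TdC}}]\label{th:transport}
A linear monoidal equivalence between the comodule categories of two Hopf algebras lifts to an equivalence between their categories of calculi, under which inner calculi correspond to inner calculi, and finite dimensional ones to finite dimensional ones. If $N\geqslant2$ and $q$ satisfies~\eqref{eq:q}, there is such a monoidal equivalence from $\cO_q(SL_2)$ to $\cB(E)$. It sends the two dimensional fundamental comodule to the $N$ dimensional one.
\end{theorem}

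From now on $q\in\CC^*$ is arbitrary and $H=\cO_q(SL_2)$, with generators $a,b,c,d$ and relations
\[
ba=qab,\quad ca=qac,\quad db=qbd,\quad dc=qcd,\quad bc=cb,\quad ad-q^{-1}bc=da-qbc=1 .
\]
The \emph{character} of a finite dimensional comodule $V$ is $\ch V=\sum_j(\dim V_j)r^j$, where the $V_j$ are the weight spaces for the diagonal torus.

\begin{remark}\label{rem:dim}
For every $q$, highest weight theory shows that $\ch$ identifies the Grothendieck ring of finite dimensional $H$-comodules with $\ZZ[r+r^{-1}]$. Hence the $\cB(E)$-comodule corresponding to $V$ has dimension $(\ch V)(r)$, where $r+r^{-1}=N$.
\end{remark}

We now recall Majid's transmutation~\cite[Section~7.4]{Ma1}. Let $\cR$ be the coquasitriangular form of $H$ whose non-zero values on generators are
\[
\cR(a,a)=\cR(d,d)=q^{1/2},\qquad \cR(a,d)=\cR(d,a)=q^{-1/2},\qquad \cR(b,c)=q^{-1/2}(q-q^{-1}).
\]
The comodule $(H,\Ad)$ is a comodule algebra $A$ for a product $\bullet$ related to the old one by
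\[
w\bullet w'=\sum w_{[0]}w'_{(2)}\,\cR\bigl(w_{[1]},S(w'_{(1)})\bigr),\qquad
ww'=\sum w_{[0]}\bullet w'_{(2)}\,\cR\bigl(w_{[1]},w'_{(1)}\bigr).
\]
The counit is multiplicative for $\bullet$. The two formulas show that \emph{the Yetter-Drinfeld submodules of $H$ are the subcomodules which are right ideals of $A$.}

Products are now taken in $A$, and we drop the symbol $\bullet$. Put
\[
t=q^{-1}a+qd,\qquad u=q^{-1}a,\qquad x=c,\qquad y=-q^2b,\qquad p(u)=1-tu+u^2 .
\]
The quantum trace $t$ is coinvariant. In these generators, the relations of the braided group $BSL_q(2)$ of~\cite{Ma1} become
\begin{equation}\label{eq:rel}
t\text{ is central},\qquad ux=q^2xu,\qquad uy=q^{-2}yu,\qquad xy=p(u),\qquad yx=p(q^2u).
\end{equation}
They present $A$ for every $q$. Indeed, the products of at most $n$ generators span the same space for both multiplications. Its dimension is $\sum_{i\leqslant n}(i+1)^2$, which is also the number of monomials $t^iu^jx^k$ and $t^iu^jy^k$ of length at most $n$.

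So $A$ is a generalized Weyl algebra over $\CC[t,u]$. In particular it is a noetherian domain, and it is free over $\CC[t,u]$ on the powers of $x$ and of $y$ (see~\cite{Eb}, where this point of view is developed). We set
\[
U=A[u^{-1}].
\]
Both algebras are graded by $\deg x=1$, $\deg y=-1$, $\deg t=\deg u=0$. Elements of degree $n$ have weight $2n$, and we define characters of finite dimensional graded quotients of $U$ accordingly.

The coaction is encoded by the operators $\sE,\sF,\sK$ coming from the usual pairing with $U_q(\sltwo)$~\cite[Chapter~VII]{Ka}. They are determined by $\sK w=uwu^{-1}$, by the rules
\[
\sE(ww')=(\sE w)(\sK w')+w(\sE w'),\qquad \sF(ww')=(\sF w)w'+(\sK^{-1}w)(\sF w'),
\]
and by $\sE t=\sF t=\sE x=\sF y=0$ together with
\[
\sE u=-qx,\qquad \sF u=-q^{-2}y,\qquad q^{-1}\sE y=q^2\sF x=t-(1+q^2)u .
\]
For all $w\in A$ we have
\begin{equation}\label{eq:comm}
[x,w]=(q-q^{-1})(\sE w)\,u,\qquad [y,w]=-q^3(q-q^{-1})\,u\,(\sF w),
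\end{equation}
because in each identity the two sides are derivations which agree on the generators.

All of this can also be done over $\CC[[\hbar]]$, with $v=qe^{\hbar/2}$ in place of $q$. This gives algebras $A_v\subset U_v$ which are free over $\CC[[\hbar]]$ and reduce to $A\subset U$ modulo $\hbar$. The divided powers $\sE^{(n)}=\sE^n/[n]_v!$ and $\sF^{(n)}=\sF^n/[n]_v!$ preserve $A_v$, hence act on $A$. We use the standard fact that \emph{a subspace of $A$ is a subcomodule if and only if it is graded and stable under all $\sE^{(n)}$ and $\sF^{(n)}$.} It holds for every $q$, because products of divided powers and functionals on the torus separate the points of $H$. (The coproduct embeds $H$ into $H/(b)\otimes H/(c)$. The basis vectors $a^ic^j$ and $a^ib^j$ of these quotients are distinguished by their left and right weights, and pair non-trivially with $\sF^{(j)}$ and $\sE^{(j)}$ respectively.)

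Suppose that $q$ is a root of unity. Then
\[
X=x^\ell,\qquad Y=y^\ell,\qquad Z=u^\ell
\]
are central in $U$. Following~\cite{DK}, let $D_X,D_Y,D_Z$ be the derivations of $U$ obtained by reducing modulo $\hbar$ the derivations $\hbar^{-1}[x^\ell,\cdot\,]$, $\hbar^{-1}[y^\ell,\cdot\,]$, $\hbar^{-1}[u^\ell,\cdot\,]$ of $U_v$. They vanish on $t$, and
\begin{equation}\label{eq:DZ}
D_Z(w)=\ell nZw\qquad\text{if }\deg w=n .
\end{equation}

\begin{definition}
If $q$ is a root of unity, an ideal of $U$ is called \emph{stable} when it is preserved by $D_X$, $D_Y$ and $D_Z$. If $q$ is not a root of unity, every ideal of $U$ is called stable.
\end{definition}

Stable ideals are graded. This follows from~\eqref{eq:DZ} in the first case, and by conjugating with $u$ in the second.

\begin{lemma}\label{lem:divided}
Let $q$ be a root of unity. There are $\kappa,\kappa'\in\CC^*$ such that, for all homogeneous $w\in A$,
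\[
\sE^{(\ell)}w\in\kappa Z^{-1}D_X(w)+UwU,\qquad \sF^{(\ell)}w\in\kappa' Z^{-1}D_Y(w)+UwU .
\]
\end{lemma}

\begin{proof}
Lift $w$ to an element of $A_v$ of the same degree $n$. Let $\mathsf L$ and $\mathsf R$ be left and right multiplication by $xu^{-1}$ on $U_v$. By~\eqref{eq:comm}, $(v-v^{-1})\sE w=(v^{2n}\mathsf L-\mathsf R)w$. Therefore
\[
\prod_{i=1}^{\ell}(v^i-v^{-i})\cdot\sE^{(\ell)}w=\prod_{i=0}^{\ell-1}(v^{2n+2i}\mathsf L-\mathsf R)\,w .
\]
The scalar on the left is $\hbar$ times a unit. The numbers $q^{2n+2i}$ run through the $\ell$-th roots of unity, so the operator on the right equals $(-1)^{\ell-1}(\mathsf L^\ell-\mathsf R^\ell)+\hbar Q(\mathsf L,\mathsf R)$ for some polynomial $Q$. Moreover $(xu^{-1})^\ell$ is a power of $v$ times $x^\ell u^{-\ell}$.

Divide by $\hbar$ and reduce. Modulo $UwU$, we find that $\sE^{(\ell)}w$ is a fixed non-zero multiple of $Z^{-1}D_X(w)-XZ^{-2}D_Z(w)$. The last term lies in $UwU$ by~\eqref{eq:DZ}.

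For $\sF$ the argument is the same, starting from $-v^3(v-v^{-1})\sF w=(\mathsf L'-v^{-2n}\mathsf R')w$, where $\mathsf L'$ and $\mathsf R'$ are the multiplications by $u^{-1}y$.
\end{proof}

\begin{proposition}\label{prop:ideals}
The maps $I\mapsto IU$ and $J\mapsto J\cap A$ are mutually inverse bijections between the Yetter-Drinfeld submodules of $H$ and the stable ideals of $U$. If one of $A/I$ and $U/IU$ is finite dimensional, the natural map $A/I\to U/IU$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $I$ be a Yetter-Drinfeld submodule. It is a graded right ideal of $A$, so $uI=Iu$, and~\eqref{eq:comm} shows that it is a two-sided ideal. Hence $IU=\bigcup_nIu^{-n}$ is an ideal of $U$. It is stable by~\eqref{eq:DZ} and Lemma~\ref{lem:divided}.

Let $J$ be a stable ideal. Then $J\cap A$ is a graded ideal of $A$. If $q^2\neq1$, it is preserved by $\sE$ and $\sF$, by~\eqref{eq:comm}. If $q$ is a root of unity, it is preserved by $\sE^{(\ell)}$ and $\sF^{(\ell)}$, by Lemma~\ref{lem:divided}. In the latter case $\sE^{(i+j\ell)}$ is a multiple of $\sE^i(\sE^{(\ell)})^j$ for $0\leqslant i<\ell$, and likewise for $\sF$. So in all cases $J\cap A$ is preserved by all divided powers, and is a Yetter-Drinfeld submodule. Clearly $(J\cap A)U=J$.

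It remains to prove that the Yetter-Drinfeld submodule $I'=IU\cap A$ equals $I$. Consider the right ideal $Q=\{w\in A\,;\ I'w\subset I\}$. It is a subcomodule, because
\[
\sum w'w_{[0]}\otimes w_{[1]}=\sum\bigl(1\otimes S^{-1}(w'_{[1]})\bigr)\Ad(w'_{[0]}w)\in I\otimes H\qquad(w'\in I',\ w\in Q).
\]
Since $I'$ is a finitely generated right ideal and $Au=uA$, some power $u^n$ lies in $Q$. In $A_v$ we have $\sE(x^iu^j)=-v^j[j]_v\,x^{i+1}u^{j-1}$, so $\sE^{(n)}u^n$ is a non-zero multiple of $x^n$ in $A$. Hence $Q$ contains $x^ny^n$, which belongs to $1+u\,\CC[t,u]$. As $Q$ also contains $u^n$, it contains $1$. Thus $I'=I$.

In particular $A/I$ embeds into $U/IU$, and multiplication by $u$ is injective on $A/I$. If $A/I$ is finite dimensional, $u$ is therefore invertible in it, and the embedding is onto.
\end{proof}

\section{Stable ideals}

We first introduce the combinatorial data. Let
\[
\Sigma=\{\pm q^k\,;\ k\geqslant1\}.
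\]
For $z\in\Sigma$, let $k(z)$ be the least $k\geqslant 1$ with $z^2=q^{2k}$. If $q$ is a root of unity, then $\Sigma$ is the group of $2\ell$-th roots of unity, $k(\pm1)=\ell$, and $k(z)+k(z^{-1})=\ell$ for $z\neq\pm1$.

Each $z\in\Sigma$ gives a simple left $U$-module $L_z$ with basis $v_0,\dots,v_{k(z)-1}$. Here $t$ acts by $z+z^{-1}$ and
\[
uv_i=z^{-1}q^{2i}v_i,\qquad xv_i=v_{i+1},\qquad yv_i=(1-q^{2i})(1-z^{-2}q^{2i})v_{i-1},
\]
with $v_{-1}=v_{k(z)}=0$. These modules are pairwise non-isomorphic, since $u$ acts by $z^{-1}$ on the kernel of $y$. The module $L_q$ is the counit.

\begin{definition}\label{def:adm}
A finitely supported function $m:\Sigma\times\NN\to\NN$ is \emph{admissible} if it satisfies the following condition.
\begin{itemize}
\item When $q$ is a root of unity: for all $(z,n)$, both $m(z,n)-m(z,n+1)$ and $m(z,n)-m(z^{-1},n+1)$ belong to $\{0,1\}$.
\item When $q$ is not a root of unity: $m(z,0)\leqslant1$ for all $z$, and $m(z,n)=0$ for $n\geqslant1$.
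\end{itemize}
Its \emph{character} is $\chi_m=\sum m(z,n)\chi_{z,n}$, where $\chi_{z,0}=[k(z)]_r^2$ and, if $q$ is a root of unity,
\[
\chi_{z,n}=\begin{cases}
[k(z)]_r^2\,[n+1]_{r^\ell}&\text{if $z\neq\pm1$ and $n$ is even,}\\[2pt]
[k(z)]_r\,[\ell-k(z)]_r\,[n+1]_{r^\ell}&\text{if $z\neq\pm1$ and $n$ is odd,}\\[2pt]
[\ell]_r^2\,[2n+1]_{r^\ell}&\text{if $z=\pm1$.}
\end{cases}
\]
\end{definition}

Admissible functions are closed under pointwise maximum and minimum. We write $\delta_{z,n}$ for the indicator function of $(z,n)$. The goal of this section is the following result.

\begin{theorem}\label{th:stable}
The stable ideals of finite codimension of $U$ form a family $(J_m)$, indexed bijectively by the admissible functions, with the following properties.
\begin{enumerate}
\item $\ch(U/J_m)=\chi_m$, and $J_{\delta_{z,0}}$ is the annihilator of $L_z$.
\item For $0\neq g\in\CC[t]$, one has $gJ_m\subset J_{m'}$ if and only if $m(z,n)+\ord_{z+z^{-1}}g\geqslant m'(z,n)$ for all $(z,n)$.
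\item Every non-zero stable ideal equals $fJ_m$ for a unique monic $f\in\CC[t]$ and a unique $m$.
\end{enumerate}
\end{theorem}

We begin with (3). When $q$ is a root of unity, let $C$ be the central subalgebra of $U$ generated by $t$, $X$, $Y$ and $Z^{\pm1}$. Then $U$ is a finitely generated $C$-module. Let $T$ be the polynomial with $T(z+z^{-1})=z^\ell+z^{-\ell}$. From $XY=\prod_{i=0}^{\ell-1}p(q^{2i}u)$ and the monomial basis of $U$ we get
\[
C=\CC[t,X,Y,Z^{\pm1}]/(\Phi),\qquad \Phi=XY-1+T(t)Z-Z^2 .
\]
By antisymmetry of the commutator, $D_X(X)=0$ and $D_X(Z)=-D_Z(X)=-\ell^2ZX$. The relation $\Phi=0$ then determines $D_X(Y)$, and $D_Y$ is treated similarly. On $C$ we obtain
\begin{equation}\label{eq:fields}
D_X=-\ell^2Z(\Phi_Y\partial_Z-\Phi_Z\partial_Y),\quad
D_Y=\ell^2Z(\Phi_X\partial_Z-\Phi_Z\partial_X),\quad
D_Z=\ell^2Z(\Phi_Y\partial_X-\Phi_X\partial_Y),
\end{equation}
where $\Phi_X=Y$, $\Phi_Y=X$ and $\Phi_Z=T(t)-2Z$ are the partial derivatives.

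Each fibre $t=\tau$ of $\operatorname{Spec}C$ is an irreducible surface, and these three vector fields span its tangent space at every smooth point. The fibre is singular exactly when $\tau=z+z^{-1}$ with $z\in\Sigma$. Its only singular point is then
\[
\mathfrak m_\tau=(t-\tau,\ X,\ Y,\ Z-z^\ell).
\]

\begin{lemma}\label{lem:content}
Every non-zero stable ideal of $U$ can be written uniquely as $fJ$, with $f\in\CC[t]$ monic and $J$ stable of finite codimension. If $q$ is a root of unity, the $C$-module $U/J$ is supported at the points $\mathfrak m_\tau$.
\end{lemma}

\begin{proof}
The algebra $U$ is free over $\CC[t]$. Let $f$ be the greatest common divisor of the coordinates of all elements of the given ideal. The ideal is then $fJ$, where $J$ is stable and is contained in no $(t-\tau)U$. Conversely an ideal of finite codimension is contained in no $(t-\tau)U$, and this gives uniqueness. We must show that $J$ has finite codimension.

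Let $\Bbbk$ be $\CC(t)$ or one of the fields $\CC[t]/(t-\tau)$. Then $U_\Bbbk=U\otimes_{\CC[t]}\Bbbk$ is a generalized Weyl algebra over $\Bbbk[u^{\pm1}]$ with $p\neq0$, hence a domain. The ideal $J_\Bbbk$ generated by the image of $J$ is non-zero.

Suppose that $q$ is not a root of unity. Then $J_\Bbbk$ is graded, so it contains a non-zero $g\in\Bbbk[u^{\pm1}]$. It contains $x^ng(u)$ and $g(u)x^n=x^ng(q^{2n}u)$. For large $n$ the Laurent polynomials $g(u)$ and $g(q^{2n}u)$ are coprime, so $x^n\in J_\Bbbk$, and similarly $y^n\in J_\Bbbk$. Thus $U_\Bbbk/J_\Bbbk$ is finite dimensional over $\Bbbk$. If $\Bbbk=\CC(t)$, the polynomials $p(q^{2i}u)$ are irreducible and pairwise non-proportional. Then
\[
x^ny^n=\prod_{i=0}^{n-1}p(q^{-2i}u)\qquad\text{and}\qquad y^nx^n=\prod_{i=1}^{n}p(q^{2i}u)
\]
are coprime, so $J_\Bbbk=U_\Bbbk$. Hence $J$ contains a non-zero polynomial in $t$. It follows that $U/J$ has a finite filtration whose layers are quotients of the finite dimensional spaces $U/(J+(t-\tau)U)$.

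Suppose that $q$ is a root of unity, and take $\Bbbk=\CC[t]/(t-\tau)$. Let $\mathfrak a\subset C/(t-\tau)$ be the preimage of $J_\Bbbk$. A non-zero element of $J_\Bbbk$ is integral over $C/(t-\tau)$. Since $U_\Bbbk$ is a domain, the constant term of a monic equation of least degree is a non-zero element of $\mathfrak a$. The ideal $\mathfrak a$ is preserved by the vector fields~\eqref{eq:fields}. It has no zero at a smooth point, for otherwise one of these fields would lower the least order of vanishing of its elements at that point. By Nakayama's lemma, the zero set of $\mathfrak a$ is the intersection of the fibre with the support of $U/J$. This support is therefore contained in the finite set of the points $\mathfrak m_\tau$, and $U/J$ is finite dimensional.
\end{proof}

In the next three lemmas $q$ is a root of unity. We fix $z\in\Sigma$ and put $\tau=z+z^{-1}$ and $k=k(z)$. Let $\widehat C$ be the completion of $C$ at $\mathfrak m_\tau$, and let $\widehat U=U\otimes_C\widehat C$. The derivations $D_X,D_Y,D_Z$ extend continuously to $\widehat U$.

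\begin{definition}
We define a power series ring $P$ on which the Lie algebra $\sltwo$ acts by derivations, an invariant $\Omega\in P$, and an algebra $\cM\subset M_\ell(P)$.
\begin{itemize}
\item If $z\neq\pm1$, let $P=\CC[[\xi_1,\xi_2,\eta_1,\eta_2]]$ and $\Omega=\xi_1\eta_2-\xi_2\eta_1$. Here $(\xi_1,\xi_2)$ and $(\eta_1,\eta_2)$ are two copies of the standard representation, with $\xi_1,\eta_1$ of weight $1$. Let $P_j$ consist of the series in whose monomials the degree in $\xi$ minus the degree in $\eta$ equals $j$. Put
\[
\cM=\begin{pmatrix}M_k(P_0)&M_{k\times(\ell-k)}(P_1)\\ M_{(\ell-k)\times k}(P_{-1})&M_{\ell-k}(P_0)\end{pmatrix}.
\]
The first block row and block column are labelled $z$, and the second ones $z^{-1}$.
\item If $z=\pm1$, let $P=P_0=\CC[[\xi,\zeta,\eta]]$ and $\Omega=\zeta^2-\xi\eta$. Here $\xi,\zeta,\eta$ span the adjoint representation and have weights $2,0,-2$. Put $\cM=M_\ell(P)$.
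\end{itemize}
In both cases $\sltwo$ acts entrywise on $\cM$.
\end{definition}

\begin{lemma}\label{lem:model}
There is an isomorphism of topological algebras $\widehat U\cong\cM$ which identifies $\widehat C$ with $P_0$ and $\CC[[t-\tau]]$ with $\CC[[\Omega]]$. Under it, the weight derivation $2(\ell Z)^{-1}D_Z$ becomes $\ell\,\mathsf h+[\nu,\cdot\,]$. Here $\mathsf h\in\sltwo$ is the standard Cartan element, and $\nu$ is the diagonal matrix with entries $1-j,3-j,\dots,j-1$ on each diagonal block of size $j$.
\end{lemma}

\begin{proof}
Let $O=\CC[[t-\tau,Z-z^\ell]]$. Put $\theta=\ell^{-1}\log(z^\ell Z)\in O$ and $s=e^\theta$. Then $(zs^{-1}u)^\ell=1$ in $\widehat U$. So there are orthogonal idempotents $\pi_i$, for $i\in\ZZ/\ell$, with sum $1$ and
\[
u\pi_i=z^{-1}q^{2i}s\,\pi_i,\qquad x\pi_{i-1}=\pi_ix,\qquad y\pi_i=\pi_{i-1}y .
\]
Put $p_i=p(z^{-1}q^{2i}s)\in O$. Its constant term is $(1-q^{2i})(1-q^{2(i-k)})$, so it is a unit unless $i\equiv0$ or $i\equiv k$. We now embed $O$ into $P$ and factor each $p_i$ as $\alpha_i\beta_i$. The sign $\sim$ means equality up to a unit of $O$.

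If $z\neq\pm1$, define a local parameter $h$ of $\CC[[t-\tau]]$ by $t=ze^h+z^{-1}e^{-h}$. Then $O=\CC[[\theta,h]]$ and
\[
p_i=(1-q^{2i}e^{\theta+h})(1-q^{2(i-k)}e^{\theta-h}).
\]
Embed $O$ by $\theta+h=\xi_1\eta_2$ and $\theta-h=\xi_2\eta_1$, so that $2h=\Omega$. Then $p_0\sim\xi_1\eta_2$ and $p_k\sim\xi_2\eta_1$. We take
\[
\alpha_0=\xi_1,\quad\beta_0\sim\eta_2,\qquad\alpha_k=\eta_1,\quad\beta_k\sim\xi_2 .
\]
If $z=\pm1$, embed $O$ by $e^{\theta/2}-e^{-\theta/2}=\zeta$ and $zt-2=\Omega$. Its image is $\CC[[\zeta,\xi\eta]]$, and $p_0=s(s+s^{-1}-zt)=s\xi\eta$. We take $\alpha_0=\xi$ and $\beta_0=s\eta$. In both cases we take $\alpha_i=1$ and $\beta_i=p_i\sim1$ for the remaining indices.

Index the matrix units $\mathsf e_{ij}$ by $0,\dots,\ell-1$, read modulo $\ell$. The assignments
\[
t\mapsto t,\qquad u\mapsto\sum_iz^{-1}q^{2i}s\,\mathsf e_{ii},\qquad x\mapsto\sum_i\alpha_i\mathsf e_{i,i-1},\qquad y\mapsto\sum_i\beta_i\mathsf e_{i-1,i}
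\]
respect~\eqref{eq:rel} and send $\mathfrak m_\tau$ into the maximal ideal of $P_0$. They define a continuous $O$-algebra map $\psi:\widehat U\to\cM$ with $\psi(\pi_i)=\mathsf e_{ii}$.

We check that $\psi$ is bijective entry by entry. Let $0\leqslant j<\ell$. The $\widehat C$-module $\pi_{i+j}\widehat U\pi_i$ is generated by $x^j\pi_i$ and $y^{\ell-j}\pi_i$. We have $\widehat C=O[[X]]+O[[Y]]$, $Yx^j\pi_i\in Oy^{\ell-j}\pi_i$ and $Xy^{\ell-j}\pi_i\in Ox^j\pi_i$. Consequently
\begin{equation}\label{eq:corner}
\pi_{i+j}\widehat U\pi_i=O[[X]]\,x^j\pi_i+O[[Y]]\,y^{\ell-j}\pi_i .
\end{equation}
The only non-zero entry of $\psi(x^j\pi_i)$ is $\alpha=\alpha_{i+1}\cdots\alpha_{i+j}$. That of $\psi(y^{\ell-j}\pi_i)$ is the product $\beta$ of the $\beta_n$ over the other $\ell-j$ indices.

Suppose that $z\neq\pm1$, so that $\psi(X)=\xi_1\eta_1$ and $\psi(Y)\sim\xi_2\eta_2$. Up to units of $O$, the pair $(\alpha,\beta)$ is $(1,\xi_2\eta_2)$ or $(\xi_1\eta_1,1)$ in a diagonal block, $(\xi_1,\xi_2)$ in the upper right block, and $(\eta_1,\eta_2)$ in the lower left block. In each case the monomials $(\xi_1\eta_1)^n\alpha$ and $(\xi_2\eta_2)^n\beta$, for $n\geqslant0$, list without repetition the monomials of $P_0$, $P_1$ or $P_{-1}$ which are divisible by neither $\xi_1\eta_2$ nor $\xi_2\eta_1$. They form a topological basis of that space over $O=\CC[[\xi_1\eta_2,\xi_2\eta_1]]$.

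If $z=\pm1$, then $\psi(X)=\xi$, $\psi(Y)\sim\eta$, and $(\alpha,\beta)$ is $(1,\eta)$ or $(\xi,1)$ up to units. We obtain the powers of $\xi$ and of $\eta$, which form a topological $O$-basis of $P$.

By~\eqref{eq:corner}, $\psi$ is bijective in both cases. The same bases show that it maps $\widehat C$ isomorphically onto $P_0$. Finally, $\mathsf h$ kills $O$, and the formulas above show that $\ell\,\mathsf h+[\nu,\cdot\,]$ multiplies the images of $t,u,x,y$ by $0,0,2,-2$ respectively. This proves the last assertion.
\end{proof}

We identify $\widehat U$ with $\cM$. The next lemma allows us to replace $D_X,D_Y,D_Z$ by the linear action of $\sltwo$, without computing these derivations in the model.

\begin{lemma}\label{lem:der}
An ideal of $\cM$ is preserved by $D_X,D_Y,D_Z$ if and only if it is preserved by $\sltwo$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the $\widehat C$-module of continuous derivations of $\widehat C$ which vanish on $t$. Consider a presentation $\widehat C=\CC[[t-\tau]][[w_1,w_2,w_3]]/(G)$ in which the partial derivatives $G_1,G_2,G_3$ generate an ideal of finite codimension of $\widehat C$. As $\widehat C$ is Cohen-Macaulay of dimension $3$, they form a regular sequence, and the relations among them are generated by the Koszul relations. An element of $\mathcal D$ is the same thing as such a relation. So $\mathcal D$ is generated by the derivations $G_i\partial_j-G_j\partial_i$.

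This applies to $G=\Phi$, since $\widehat C/(\Phi_X,\Phi_Y,\Phi_Z)=\CC[[t-\tau]]/(T(t)^2-4)$. By~\eqref{eq:fields}, the restrictions of $D_X,D_Y,D_Z$ generate $\mathcal D$.

It also applies to a second presentation, over $\CC[[\Omega]]=\CC[[t-\tau]]$. If $z\neq\pm1$, take
\[
(w_1,w_2,w_3)=(\xi_1\eta_1,\ \xi_2\eta_2,\ \xi_1\eta_2+\xi_2\eta_1),\qquad G=w_3^2-4w_1w_2-\Omega^2 .
\]
If $z=\pm1$, take $(w_1,w_2,w_3)=(\xi,\eta,\zeta)$ and $G=w_3^2-w_1w_2-\Omega$. The derivations $G_i\partial_j-G_j\partial_i$ now span the orthogonal Lie algebra of a non-degenerate ternary quadratic form, which is the image of $\sltwo$. So $\sltwo$ generates $\mathcal D$ as well.

Each derivation in one of our two families thus differs from a $\widehat C$-linear combination of those in the other by a derivation $D$ of $\cM$ vanishing on $\widehat C=P_0$. It suffices to show that such a $D$ preserves every ideal.

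The constant matrices in $\cM$ form a finite dimensional semisimple algebra. After subtracting an inner derivation, we may assume that $D$ vanishes on it. Then $D$ vanishes on the diagonal blocks, which settles the case $z=\pm1$. On the upper right block, $D$ acts entrywise by a $P_0$-linear endomorphism $\phi$ of $P_1=P_0\xi_1+P_0\xi_2$. The relation $(\xi_2\eta_1)\xi_1=(\xi_1\eta_1)\xi_2$ gives $\xi_2\phi(\xi_1)=\xi_1\phi(\xi_2)$, so $\phi$ is multiplication by an element of $P_0$. The same holds on the lower left block. Since an ideal is the direct sum of its four blocks, $D$ preserves it.
\end{proof}

\begin{lemma}\label{lem:local}
The $\sltwo$-stable ideals of finite codimension of $\cM$ form a family $(\widehat J_m)$, indexed bijectively by the admissible functions supported in $\{z,z^{-1}\}\times\NN$. We have $\ch(\cM/\widehat J_m)=\chi_m$. Moreover $\Omega^j\widehat J_m\subset\widehat J_{m'}$ if and only if $m+j\geqslant m'$.
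\end{lemma}

\begin{proof}
An ideal of finite codimension contains $\mathfrak m_\tau^i\cM$ for some $i$, hence all matrices whose entries vanish to sufficiently high order. We may therefore work in the subalgebra $\cM'$ of matrices with polynomial entries, with ideals containing all homogeneous elements of large polynomial degree.

Suppose that $z\neq\pm1$. Let $\cH_{i,j}$ be the simple $\sltwo$-module generated by $\xi_1^i\eta_1^j$, of dimension $i+j+1$. We set it equal to $0$ if an index is negative. By the Clebsch-Gordan formula, the polynomial ring is $\bigoplus_{i,j}\CC[\Omega]\cH_{i,j}$. Furthermore
\begin{equation}\label{eq:harm}
\cH_{1,0}\cH_{i,j}=\cH_{i+1,j}\oplus\Omega\cH_{i,j-1},\qquad
\cH_{0,1}\cH_{i,j}=\cH_{i,j+1}\oplus\Omega\cH_{i-1,j}.
\end{equation}
In the first equality, the inclusion $\subset$ follows from the Clebsch-Gordan formula and the bidegree. The left side contains $\xi_1^{i+1}\eta_1^j$. If $w=\xi_1^i\eta_1^j$ and $\mathsf f=\xi_2\partial_{\xi_1}+\eta_2\partial_{\eta_1}$, it also contains
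\[
\xi_1\,\mathsf f(w)-(i+j)\xi_2w=j\,\Omega\,\xi_1^i\eta_1^{j-1},
\]
and the opposite inclusion follows. The second equality is symmetric.

For $z'\in\{z,z^{-1}\}$ and $n\in\NN$, consider the block with row label $z'$ and column label $(z')^{(-1)^n}$. Let $\cL(z',n)$ be the space of matrices supported in this block, with entries in
\[
\cH_{\lceil n/2\rceil,\lfloor n/2\rfloor}\quad\text{if }z'=z,\qquad\qquad
\cH_{\lfloor n/2\rfloor,\lceil n/2\rceil}\quad\text{if }z'=z^{-1}.
\]

Suppose that $z=\pm1$. Let $\cH_n$ be the space of harmonic polynomials of degree $n$, a simple module of dimension $2n+1$. The polynomial ring is $\bigoplus_n\CC[\Omega]\cH_n$, and $\cH_1\cH_n=\cH_{n+1}\oplus\Omega\cH_{n-1}$. (The second summand does occur for $n\geqslant1$, because $\eta\xi^n$ is not harmonic.) We put $\cL(z,n)=M_\ell(\cH_n)$.

In both cases, let $\cL_n$ be the sum of the $\cL(z',n)$ over $z'\in\{z,z^{-1}\}$, and let $\cL_{-1}=0$. The preceding formulas give
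\begin{equation}\label{eq:mult}
\cM'=\bigoplus_{z',n}\CC[\Omega]\,\cL(z',n),\qquad
\cL_1\,\cL(z',n)+\cL(z',n)\,\cL_1=\cL_{n+1}\oplus\Omega\,\cL_{n-1}.
\end{equation}
For $z\neq\pm1$, the right product supplies the summands with row label $z'$, and the left product those with the other row label. In particular $\cM'$ is generated by $\cL_0$, $\cL_1$ and $\Omega$.

Under the commuting actions of $\sltwo$ and of $\cL_0$ on the left and on the right, the $\cL(z',n)$ are simple and pairwise non-isomorphic. Consider a subspace which is stable under these actions and under $\Omega$, and which contains all homogeneous elements of large degree. It must be
\begin{equation}\label{eq:Jm}
\bigoplus_{z',n}\Omega^{m(z',n)}\,\CC[\Omega]\,\cL(z',n)
\end{equation}
for a unique finitely supported function $m$. By~\eqref{eq:mult}, it is an ideal if and only if
\[
m(z'',n+1)\leqslant m(z',n)\qquad\text{and}\qquad m(z',n)\leqslant m(z'',n+1)+1
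\]
for all $z',z''\in\{z,z^{-1}\}$ and all $n\in\NN$. This is admissibility.

Let $\widehat J_m$ be the closure of~\eqref{eq:Jm}. The criterion for inclusion is clear. By the description of the weight derivation in Lemma~\ref{lem:model}, each $\Omega^j\cL(z',n)$ has character $\chi_{z',n}$, which gives the character formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
By Lemma~\ref{lem:content}, it remains to describe the stable ideals of finite codimension and to prove (1) and (2).

Suppose that $q$ is not a root of unity. With $K=qu$ we have $[xu^{-1},y]=q(1-q^2)(K-K^{-1})$. After rescaling $y$, this gives the usual identification of $U$ with $U_q(\sltwo)$, in which $t$ is a multiple of the Casimir element. The finite dimensional modules are semisimple, and the simple ones are the $L_z$~\cite[Chapters~VI and~VII]{Ka}. So the ideals of finite codimension are the
\[
J_m=\bigcap_{m(z,0)=1}\operatorname{Ann}L_z,\qquad\text{with}\qquad U/J_m=\prod_{m(z,0)=1}\operatorname{End}(L_z).
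\]
Properties (1) and (2) follow, since $t$ acts on $L_z$ by $z+z^{-1}$.

Suppose that $q$ is a root of unity. Choose one element in each set $\{z,z^{-1}\}\subset\Sigma$, and write $\widehat U_\tau$ for the corresponding completion. If $J$ is stable of finite codimension, Lemma~\ref{lem:content} gives $U/J=\prod_\tau\widehat U_\tau/J\widehat U_\tau$. Each $J\widehat U_\tau$ is preserved by $D_X,D_Y,D_Z$, by continuity. Conversely, a family of ideals of finite codimension of the $\widehat U_\tau$ which are preserved by these derivations comes from a unique such $J$, namely the intersection of their preimages in $U$.

By Lemmas~\ref{lem:der} and~\ref{lem:local}, these families are indexed by the admissible functions. This defines $J_m$ and gives its character. Property (2) holds because $g$ is a unit times $\Omega^{\ord_\tau g}$ in $\widehat U_\tau$. Finally, setting all variables of $P$ to zero in Lemma~\ref{lem:model} shows that the diagonal block labelled $z'$ yields the module $L_{z'}$. Hence $J_{\delta_{z',0}}=\operatorname{Ann}L_{z'}$.
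\end{proof}

\section{Classification over free orthogonal Hopf algebras}

For an admissible function $m$, put $I_m=J_m\cap A$. Put also $m_0=\delta_{q,0}$. Since $L_q$ is the counit, $I_{m_0}=H^+$.

\begin{theorem}\label{th:SL2}
Let $q\in\CC^*$. The non-zero Yetter-Drinfeld submodules of $\cO_q(SL_2)$ are the $fI_m$, with $f\in\CC[t]$ monic and $m$ admissible, and these are pairwise distinct. One has $fI_m\subset f'I_{m'}$ if and only if
\begin{equation}\label{eq:order}
f'\text{ divides }f\qquad\text{and}\qquad m(z,n)+\ord_{z+z^{-1}}(f/f')\geqslant m'(z,n)\quad\text{for all }(z,n).
\end{equation}
The codimension of $fI_m$ is finite if and only if $f=1$, and $\ch(H/I_m)=\chi_m$.
\end{theorem}

\begin{proof}
Since $t$ is central and coinvariant, $fI_m$ is a Yetter-Drinfeld submodule, and it generates the ideal $fJ_m$ of $U$. An inclusion $fJ_m\subset f'J_{m'}$ forces $f'$ to divide $f$, because $f$ is the greatest common divisor of the coordinates of the elements of $fJ_m$. The result now follows from Proposition~\ref{prop:ideals} and Theorem~\ref{th:stable}.
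\end{proof}

\begin{remark}\label{rem:mult}
The numbers $m(z,n)$ are the composition multiplicities of the Yetter-Drinfeld module $H/I_m$. When $q$ is a root of unity, order the summands $\Omega^j\cL(z,n)$, $j<m(z,n)$, by polynomial degree. This gives a composition series with $m(z,n)$ factors of type $\cL(z,n)$. For other $q$, the factors are the $\operatorname{End}(L_z)$ with $m(z,0)=1$.

A factor of type $(z,n)$ is an $A$-bimodule. Its left annihilator is that of $L_z$, its right annihilator is that of $L_{z^{(-1)^n}}$, and its dimension is $\chi_{z,n}(1)$. These data determine $(z,n)$. By the definition of $\bullet$ and by~\eqref{eq:comm}, the bimodule structure depends only on the Yetter-Drinfeld structure. So factors of different types are not isomorphic.
\end{remark}

By~\eqref{eq:order}, $fI_m$ is contained in $H^+$ if and only if
\begin{equation}\label{eq:aug}
f(q+q^{-1})=0\qquad\text{or}\qquad m(q,0)\geqslant1 .
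\end{equation}

\begin{definition}
Let $E\in GL_N(\CC)$ with $N\geqslant2$, and let $q$ be a solution of~\eqref{eq:q}. Let $f$ be a monic polynomial and $m$ an admissible function satisfying~\eqref{eq:aug}. We denote by $\Gamma(f,m)$ the calculus over $\cB(E)$ which corresponds to $H^+/fI_m$ under Theorem~\ref{th:transport}.
\end{definition}

\begin{theorem}\label{th:main}
Let $E\in GL_N(\CC)$ be arbitrary, with $N\geqslant2$. Every bicovariant differential calculus over $\cB(E)$ other than the universal one is isomorphic to exactly one $\Gamma(f,m)$. Moreover:
\begin{enumerate}
\item There is a morphism $\Gamma(f,m)\to\Gamma(f',m')$ if and only if~\eqref{eq:order} holds, and it is then unique.
\item $\Gamma(f,m)$ is finite dimensional if and only if $f=1$. In that case its dimension is $\chi_m(r)-1$, where $r+r^{-1}=N$.
\item If $q$ is not a root of unity, $\Gamma(f,m)$ is inner if and only if $f(q+q^{-1})\neq0$. If $q$ is a root of unity, it is inner if and only if $f(q+q^{-1})\neq0$ and $m(q,1)=m(q^{-1},1)=0$. The universal calculus is not inner.
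\end{enumerate}
\end{theorem}

\begin{proof}
The classification, (1) and (2) follow from Theorems~\ref{th:transport} and~\ref{th:SL2} and Remark~\ref{rem:dim}.

For (3) we may work over $H$ and use Lemma~\ref{lem:inner}. The submodules not contained in $H^+$ are the $f'I_{m'}$ with $f'(q+q^{-1})\neq0$ and $m'(q,0)=0$. For these,
\[
f'I_{m'}\cap H^+=f'(I_{m'}\cap I_{m_0})=f'I_{\max(m',m_0)}=f'I_{m'+m_0}\neq0 .
\]
So the universal calculus is not inner, and $\Gamma(f,m)$ is inner exactly when $f(q+q^{-1})\neq0$, $m(q,0)=1$ and $m-m_0$ is admissible.

Assume the first of these conditions, so that $m(q,0)\geqslant1$ by~\eqref{eq:aug}. If $q$ is not a root of unity, the other two are automatic. If $q$ is a root of unity, Definition~\ref{def:adm} shows that together they are equivalent to $m(q,1)=m(q^{-1},1)=0$.
\end{proof}

We now look more closely at the finite dimensional calculi $\Gamma(m)=\Gamma(1,m)$. The zero calculus is $\Gamma(m_0)$. When $q$ is a root of unity, we call the sets $\{z,z^{-1}\}\times\NN$ \emph{strips}, and we say that $(z,n)$ has \emph{level} $n$.

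\begin{corollary}\label{cor:finite}
Let $E\in GL_N(\CC)$ with $N\geqslant2$.
\begin{enumerate}
\item A finite dimensional calculus over $\cB(E)$ is determined up to isomorphism by the composition factors, with multiplicities, of its Yetter-Drinfeld module.
\item The simple finite dimensional calculi are the $\Gamma(m_0+\delta_{z,0})$ with $z\in\Sigma\setminus\{q\}$, which are inner of dimension $[k(z)]_r^2$, together with one more if $q=\pm1$. The latter is $\Gamma(m_0+\delta_{q,1})$; it has dimension $N^2-1$ and is not inner.
\item Every finite dimensional calculus is uniquely a direct sum of indecomposable ones. If $q$ is not a root of unity, these are simple. If $q$ is a root of unity, they are the simple ones and the $\Gamma(m)$ for which $m-m_0$ is supported in one strip and does not vanish identically on level~$1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The equivalence of Theorem~\ref{th:transport} comes from an equivalence between categories of Yetter-Drinfeld modules~\cite[Section~2]{TdC}. So (1) follows from Remark~\ref{rem:mult}.

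The same remark shows that $\Gamma(m)$ is simple exactly when $m=m_0+\delta_{z,n}$ for some $(z,n)$. Such a function is admissible if and only if either $n=0$ and $z\neq q$, or $n=1$ and $z=z^{-1}=q$. This proves (2).

By Theorem~\ref{th:SL2}, $\Gamma(m)$ is the direct sum of $\Gamma(m_1)$ and $\Gamma(m_2)$ if and only if $\max(m_1,m_2)=m$ and $\min(m_1,m_2)=m_0$. This gives (3) when $q$ is not a root of unity. Otherwise, restricting $m-m_0$ to the various strips decomposes $\Gamma(m)$ canonically. We may thus assume that $m-m_0$ is supported in a single strip.

If $m$ vanishes on level $1$, then $m\leqslant1$ on level $0$, and $\Gamma(m)$ is uniquely a sum of at most two simple calculi. If not, consider a decomposition as above, where $m_1$, say, does not vanish on level $1$. Then $m_1\geqslant1$ at each point of level $0$ of the strip. If the strip does not contain $(q,0)$, then $m_2$ vanishes at these points, hence on the whole strip. If it contains $(q,0)$, then $m_2(q^{-1},0)=0$ when $\ell\geqslant2$, and $m_2(q,1)=0$ when $\ell=1$. In all cases admissibility gives $m_2=m_0$, so $\Gamma(m)$ is indecomposable.
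\end{proof}

When $q$ is not a root of unity we recover~\cite[Proposition~3.11 and Theorem~3.12]{TdC}. At every root of unity, the strip containing $(q,0)$ produces infinitely many finite dimensional calculi which are indecomposable, not simple and not inner. So the conclusions of these two results hold exactly under the hypothesis made there.

\begin{example}
Let $q=\pm1$. For $z=\pm1$, the sequence $m(z,0),m(z,1),\dots$ decreases to $0$ by steps of at most $1$, so it is the conjugate of a partition with distinct parts. The finite dimensional calculi therefore correspond to pairs of such partitions, the one attached to $z=q$ being non-empty. For $N=2$ exactly one of them has dimension $3$, in agreement with~\cite{JC}.

Let $\ell\geqslant2$. There are exactly $2\ell-1$ simple finite dimensional calculi. Every finite dimensional calculus which is not inner maps onto at least one of the two non-inner calculi $\Gamma(m_0+\delta_{q^{-1},0}+\delta_{q^{\pm1},1})$. Both have dimension
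\[
[\ell-1]_r^2+[\ell-1]_r(r^\ell+r^{-\ell})=[\ell]_r^2-1 .
\]
\end{example}

We end with the Hopf subalgebra $\cO_q(PSL_2)$ of $H$ spanned by the monomials of even length. By~\cite{Mr}, the quantum permutation algebra $A_s(n)$, $n\geqslant4$, is monoidally equivalent to it when $q+q^{-1}=\sqrt n$. The next statement therefore applies to $A_s(n)$.

\begin{corollary}
Let $q\in\CC^*$, and consider a Hopf algebra monoidally equivalent to $\cO_q(PSL_2)$. Its non-universal bicovariant differential calculi are classified by the pairs $(f,m)$, with $f$ monic and $m$ admissible, which satisfy~\eqref{eq:aug} and
\[
f(-t)=\pm f(t),\qquad m(-z,n)=m(z,n)\quad\text{for all }(z,n).
\]
The finite dimensional ones are those with $f=1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:transport} it suffices to treat $H_0=\cO_q(PSL_2)$. Let $\sigma$ be the automorphism of $H$ which changes the signs of $a,b,c,d$. It is $\Ad$-colinear, and it is also an automorphism of $A$.

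We have $\Ad(H)\subset H\otimes H_0$. The relation $ad-q^{-1}bc=1$ of $H$ shows that its grading by parity is strong. Hence $I\mapsto I\cap H_0$ is a bijection from the $\sigma$-stable Yetter-Drinfeld submodules of $H$ onto the Yetter-Drinfeld submodules of $H_0$. Its inverse sends a submodule to the right ideal of $H$ that it generates. This bijection respects containment in $\ker\varepsilon$. It also respects finiteness of the codimension, since $H$ is a finitely generated $H_0$-module.

Twisting by $\sigma$ exchanges $L_z$ and $L_{-z}$. By Remark~\ref{rem:mult}, we get $\sigma(fI_m)=f(-t)I_{m'}$ with $m'(z,n)=m(-z,n)$. The result follows from Theorem~\ref{th:SL2}.
\end{proof}

\end{document}
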